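# How long partially predictable chaos remains predictable

Claude

*Autonomous unpublished manuscript*

## Abstract

In partially predictable chaos, two initially close trajectories separate exponentially up to the width of a narrow braid, but stay correlated for much longer. Wernecke, Sándor and Gros proposed two 0–1 tests for this state. They supported them numerically and read off its lifetime from fits at individual parameter values.

We derive both tests, and the lifetime, for flows with a one-dimensional return map at the band-merging points of a period-doubling cascade. For generic return times the lifetime diverges at the transition as $|\rho-\rho_C|^{-\gamma}$, with a universal exponent $2.37<\gamma<2.48$. The Lyapunov time diverges only with exponent $0.45$. The new exponent is set by an eigenvalue $\kappa\in(-0.227,-0.21)$ of a renormalization operator acting on return times. We also obtain the limiting shape of the cross-correlation, and a worst-case prediction horizon for all parameters near the transition.

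## Introduction

A positive Lyapunov exponent $\lambda_m$ does not tell how long a chaotic flow can be forecast. Wernecke, Sándor and Gros [1] found that the chaotic braids next to a period-doubling transition keep a cross-correlation $C_{12}\approx1$ far beyond the Lyapunov prediction time $T_\lambda$. They called this partially predictable chaos (PPC). They identify it by two properties of pairs of trajectories with initial distance $\delta$:

- *Cross-distance scaling:* the long-term distance behaves as $\delta^\nu$ with $\nu=0$, whereas $\nu=1$ for a limit cycle.
- *Cross-correlation:* $C_{12}(t)$ is close to one for $T_\lambda\ll t\ll T_{\rm PPC}$.

On the chaotic side the evidence in [1], and in the later review [2], is numerical. The classification presupposes that $T_{\rm PPC}\gg T_\lambda$, and [1] gives no law for $T_{\rm PPC}$.

The slow loss of correlation is due to phase diffusion, which is driven by fluctuations of the return time [3,4]. The closest quantitative work is Farmer's perturbative calculation [3]. It predicts that the average width of the spectral peaks drops by a factor $20.96$ per doubling. Approximate recursions for the spectra of banded chaos, based on two scale factors, are also known [5]. The scaling of $\lambda_m$ is due to Huberman and Rudnick [6].

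In the following we prove that both tests give the stated answer close to the transition, and we determine $T_{\rm PPC}$ asymptotically. To our knowledge neither has been done before. The main tool is Feigenbaum's presentation function [7], applied to return times. The only numerical input is Lanford's rigorous enclosure of the period-doubling fixed point [8,9].

## Results

We consider the usual reduction of a strongly dissipative flow to a return map $f_\rho:[-1,1]\to[-1,1]$ and a return time $\tau_\rho(x)>0$. Both are real analytic in $(\rho,x)$. The map is even and unimodal, with a quadratic maximum $f_\rho(0)=1$. States are pairs $(x,s)$ evolving by

$$\dot x=0,\qquad \dot s=1/\tau_\rho(x),\qquad (x,1)\equiv(f_\rho(x),0). \tag{1}$$

The physical coordinates $X_\rho(x,s)\in\mathbb R^d$ are jointly continuous and are injective on this state space.

The doubling operator is $Rf(x)=-f(f(bx))/b$, where $b=-f(1)$. Let $g$ be its fixed point and $\delta_F=4.669\ldots$ its unstable eigenvalue. We assume that $f_\rho$ passes through a Feigenbaum point $\rho_C$ in the following sense. Norms of maps are taken on $\{|x^2-1|<2\}$.

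- **(F1)** For some $q<1$ we have $\|R^jf_\rho-g\|\le C(q^j+\delta_F^{\,j}|\rho-\rho_C|)$, whenever $j\ge k_0$ and $\delta_F^{\,j}|\rho-\rho_C|\le c_0$.
- **(F2)** The band-merging points $\rho_n$, where $R^nf_{\rho_n}(1)=-1$, satisfy $|\rho_n-\rho_C|\asymp\delta_F^{-n}$. For each $k\ge0$, $R^{n-k}f_{\rho_n}$ converges holomorphically to a map $g_k$ that does not depend on the family. Moreover $Rg_{k+1}=g_k$, $\|g_k-g\|=O(\delta_F^{-k})$, and all periodic orbits of $g_0$ are repelling.

These are the standard consequences of Lyubich's hyperbolicity theorem [10]. That theorem says that $R$ is hyperbolic at $g$, and that its unstable manifold is a curve crossing every real hybrid class, except the cusp, transversally. Properties (F1) and (F2) hold for $1-\rho x^2$, and for every real analytic family of even quadratic-like maps that crosses the stable manifold transversally.

At $\rho_n$ the attractor meets the section $s=0$ in $2^n$ bands. As in [1], the first trajectory of a pair starts from the natural measure. The second starts at the same $s$, with $x$ uniform among the points of the same band within distance $\delta\le1$. With $\mu=\langle X\rangle$ we set

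$$d_{12}(t)=\langle|X_1(t)-X_2(t)|\rangle,\qquad C_{12}(t)=\frac{\langle(X_1(t)-\mu)\cdot(X_2(t)-\mu)\rangle}{\langle|X-\mu|^2\rangle}.$$

The Lyapunov prediction time is $T_\lambda=\ln(1/\delta)/\lambda_m$. We write $\bar\tau$ for the mean return time on the attractor at $\rho_C$.

### Cross-distance scaling

**Theorem 1.** *At $\rho_n$ one has $\lambda_m\asymp2^{-n}$. There is a constant $C$ such that, for every large $n$, there is $c_n>0$ with*

$$c_n\le d_{12}(t)\le C\qquad\text{for all small }\delta\text{ and all }t\ge CT_\lambda .$$

*In particular $\nu=0$.*

The test can therefore be read at a fixed multiple of $T_\lambda$, without waiting for full decorrelation.

### Phase diffusion along the braids

A *lap* is one passage through all $2^n$ bands. Let $\bar\Theta$ be its mean duration, and let $\Delta_M$ be the duration of $M$ successive laps minus $M\bar\Theta$. The phase diffusion coefficient and the lifetime of PPC are

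$$D_n=\lim_{M\to\infty}\frac{\operatorname{Var}\Delta_M}{M\bar\Theta},\qquad T_{\rm PPC}=\frac{\bar\tau^2}{D_n}.$$

**Theorem 2.** *There are universal constants $\kappa\in(-0.227,-0.21)$ and $\sigma>0$ such that*

$$D_n=\left(\frac{A^2\sigma^2}{\bar\tau}+o(1)\right)\left(\frac{\kappa^2}{2}\right)^{n}. \tag{2}$$

*Here $A=A(\tau_{\rho_C})$ is a continuous linear functional of the return time. It depends on $f_{\rho_C}$ and is not identically zero. For all return times outside the hyperplane $A=0$,*

$$T_{\rm PPC}\asymp|\rho_n-\rho_C|^{-\gamma},\qquad \gamma=\frac{\ln(2/\kappa^2)}{\ln\delta_F}\in(2.37,\,2.48). \tag{3}$$

Each doubling thus multiplies $T_{\rm PPC}$ asymptotically by a universal factor between $38.8$ and $45.4$, while $1/\lambda_m$ only doubles. Equivalently, $T_{\rm PPC}\asymp\lambda_m^{-\beta}$ with $5.27<\beta<5.51$.

### Cross-correlation of initially close trajectories

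Write the normalized autocorrelation of $X-\mu$ on the attractor at $\rho_C$ as $\int e^{i\omega t}S(d\omega)$. The power spectrum $S$ is a probability measure. It has no atom at $0$, because the flow on this attractor is ergodic.

**Theorem 3.** *Let $A\ne0$, and let the initial distances $\delta_n$ satisfy $\ln(1/\delta_n)\le4^n$. If $D_nt_n\to\xi\in[0,\infty)$, then at $\rho_n$*

$$C_{12}(t_n)\longrightarrow\mathcal C(\xi)=\int e^{-\omega^2\xi}\,S(d\omega). \tag{4}$$

The function $\mathcal C$ decreases strictly from $1$ to $0$. Hence $T_{\rm PPC}$ is the actual decorrelation time, and $C_{12}\to1$ throughout the window $t\ll T_{\rm PPC}$. This window contains every fixed multiple of $T_\lambda=O(8^n)$. Together with Theorem 1, this establishes the signature $(\nu,C_{12})=(0,1)$ proposed in [1].

If $X$ is continuously differentiable along trajectories, then

$$1-\mathcal C(\xi)\sim\xi\,\frac{\langle|\dot X|^2\rangle}{\langle|X-\mu|^2\rangle}\qquad(\xi\to0).$$

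This accounts for a linear decrease of the kind fitted in [1], and identifies its slope.

A shorter horizon can be guaranteed for every parameter, including periodic windows. Let $n(\rho)$ be the largest $n$ with $\delta_F^n|\rho-\rho_C|\le c_0$. The map $f_\rho$ then has a cycle of $2^{n(\rho)}$ intervals, described in the Methods section.

**Theorem 4.** *Let $\rho\to\rho_C$ from either side. Two trajectories that start at the same $s$ in the same interval of this cycle satisfy $|X_1(t)-X_2(t)|\to0$, uniformly in the initial points, for*

$$t=o\big(|\rho-\rho_C|^{-\gamma_0}\big),\qquad \gamma_0=\frac{\ln(2/|\kappa|)}{\ln\delta_F}\in(1.41,\,1.47).$$

## Discussion

The separation of time scales in PPC needs no small parameter in the equations of motion. The timing errors made in the individual bands have opposite signs and largely cancel over a lap. What is left is of order $|\kappa|^n$, although the lap lasts a time of order $2^n$.

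By (4), the component of $C_{12}$ at frequency $\omega$ decays at the rate $\omega^2D_n$. The rate of each fixed line therefore drops by $2/\kappa^2$ per doubling. This is roughly twice the factor that Farmer [3] predicted for an average over the peaks. Replacing the two branches below by linear maps with slopes $-b$ and $b^2$, in the spirit of [5], would give $\kappa=b^2-b\approx-0.24$. Our bounds exclude that value.

The theorems concern the model (1), and Theorems 1–3 concern the band-merging sequence. We expect the same exponent for invertible dissipative flows such as the Lorenz system, but we have not proved this.

## Methods

Constants $C$ are independent of $n$ and may change from line to line. Constants $C_n,c_n$ may depend on $n$.

### Renormalization of the return time

Let $f_+^{-1}$ be the positive inverse branch of $f$, and put $U_f=(f_+^{-1})^2$. Define

$$F_0(x)=-bx,\qquad F_1(x)=\sqrt{U_f(-bx)},\qquad K_f\phi=\phi\circ F_0+\phi\circ F_1 .$$

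The definition of $R$ gives

$$f\circ F_1=F_0,\qquad f\circ F_0=F_1\circ Rf,\qquad U_{Rf}=b^{-2}\,U_f\circ F_1. \tag{5}$$

Let $N=2^n$ and $h=R^nf$, and let $\Lambda$ be the product of the $n$ scale factors $-b$. Compose one branch from each of the levels $f,Rf,\dots,R^{n-1}f$. By (5) and induction, the resulting $N$ diffeomorphisms can be ordered as $x_1,\dots,x_N$ so that

$$f(x_j(\eta))=x_{j+1}(\eta),\qquad x_N(\eta)=\Lambda\eta,\qquad f(x_N(\eta))=x_1(h(\eta)).$$

The intervals $I_j=x_j([-1,1])$ form a cycle; at $\rho_n$ they are the bands. Each lap is labelled by a point $\eta\in[-1,1]$, and the next lap by $h(\eta)$. The lap lasts

$$\Theta(\eta)=\sum_j\tau(x_j(\eta))=\big(K_{R^{n-1}f}\cdots K_f\,\tau\big)(\eta). \tag{6}$$

For $g$ we have $|F_0'|<0.4$ and $|F_1'|<0.26$ on $[-1,1]$, by Appendix A. All but boundedly many levels are close to $g$, so

$$\sum_j|I_j|\le C\,(0.7)^n. \tag{7}$$

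Fix a thin complex neighbourhood $\mathcal N$ of $[-1,1]$. Let $\mathcal B$ be the space of bounded holomorphic functions on $\mathcal N$, modulo constants. For $f$ near $g$ both branches are contractions mapping $\mathcal N$ compactly into itself. Hence $K_f$ is compact on $\mathcal B$, and Cauchy's estimate gives $\|K_f-K_g\|\le C\|f-g\|$.

### The leading eigenvalue

In this subsection $b,U,K$ and $F=F_1$ refer to $g$. Let $p$ be the fixed point of $g$ in $(0,1)$, and set $E(\phi)=2\phi(p)-(K\phi)(p)$.

**Lemma 1.** *On $\mathcal B$ the operator $K$ has an algebraically simple eigenvalue $\kappa\in(-0.227,-0.21)$. The rest of its spectrum lies in $|z|\le b^2<0.16$. The eigenfunction $\Phi_*$ satisfies $E(\Phi_*)\neq0$.*

*Proof.* We first work in $C^3(J)$, where $J=[-b,1]$ is mapped into itself by both branches. By (5), the function $\phi_0=x^2-U$ satisfies $K\phi_0=b^2\phi_0$. Put

$$c=\phi_0'(0)/\phi_0''(0),\qquad \chi=\phi_0'''/\phi_0''(0),\qquad x_0=F(0).$$

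Modulo constants and $\phi_0$, every $\phi$ has a unique representative $ax+r(x)$ with $r(0)=r'(0)=r''(0)=0$. We use the coordinates

$$a=\phi'(0)-c\,\phi''(0),\qquad w=r'''=\phi'''-\phi''(0)\chi\in C(J).$$

Differentiating $K(ax+r)$ three times shows that $K$ acts on the quotient as

$$(a,w)\mapsto(m_{11}a+M_{12}w,\;M_{21}a+M_{22}w),$$

where

$$\begin{aligned}
m_{11}&=-b+F'(0)-cF''(0),\qquad M_{21}=F'''-F''(0)\chi,\\
M_{12}w&=F'(0)\int_0^{x_0}(x_0-z)w(z)\,dz-c\,Qw,\\
Qw&=\int_0^{x_0}\big[F'(0)^2+F''(0)(x_0-z)\big]w(z)\,dz,\\
M_{22}w&=-b^3w(-bx)+M'w,\\
M'w&=F'^3\,w(F)+\int_0^{F}\big[3F'F''+F'''(F-z)\big]w(z)\,dz-\chi\,Qw .
\end{aligned}$$

Appendix A proves the following bounds, in supremum norms:

$$\begin{gathered}
-0.2115<m_{11}<-0.2108,\qquad 0.0077\le M_{21}\le0.0372,\\
\|M_{12}\|\le0.056,\qquad\|M'\|\le0.022,\qquad\|M_{22}\|\le0.086 .
\end{gathered}\tag{8}$$

It also shows that the negative part of the kernel of $M_{12}$ has mass at most $0.0005$.

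For $|z|>0.086$, the spectrum of the block operator consists of the zeros of

$$z-m_{11}-M_{12}(z-M_{22})^{-1}M_{21}.$$

The last term has modulus at most $0.0021/(|z|-0.086)$. On $|z|=0.15$ this is below $0.033$, whereas $|z-m_{11}|>0.06$. By Rouché's theorem, applied outside this circle, there is exactly one zero $\kappa$ with $|\kappa|>0.15$. It is simple, and real by conjugation symmetry. It obeys

$$|\kappa-m_{11}|\le\frac{0.0021}{|\kappa|-0.086}. \tag{9}$$

Applying (9) twice gives $\kappa<-0.177$ and then $\kappa<-0.187$. Inequality (9) also excludes $\kappa\le-0.227$.

Write the eigenvector as $(1,-v)$. Then $\|v\|\le0.0372/0.101<0.37$, and

$$|\kappa|\,v=M_{21}+b^3v(-bx)-M'v .$$

It follows that $(|\kappa|-b^3)\min v\ge0.0077-0.022\cdot0.37$, so $v\ge-0.004$. Therefore

$$|\kappa|=-m_{11}+M_{12}v\ge0.2108-0.0005\cdot0.37-0.056\cdot0.004>0.21 .$$

We now pass to $\mathcal B$. Restriction to $J$ maps each generalized eigenspace with $|z|>b^2$ injectively into the quotient. So $\kappa$ is the only possible eigenvalue in that region, with multiplicity at most one. If it were absent, $(K/\kappa)^m$ would tend to zero on all polynomials. Polynomials are dense in $C^3(J)$, so this contradicts the existence of $\kappa$ in the quotient.

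Finally, $E$ vanishes on constants and on $\phi_0$, because $U(p)=p^2$. Since $0.54<p<0.56$, we have $E(x)=(2+b)p-F(p)>0.29$. The bound $|r(x)|\le0.37|x|^3/6$ gives $|E(r)|<0.09$. Hence $E(\Phi_*)\ne0$. ∎

### Derivation of the diffusion coefficient

**Lemma 2.** *There is a universal function $\Phi_0$, and a nonzero functional $A$, such that at $\rho_n$*

$$\kappa^{-n}\Theta\to A\,\Phi_0$$

*modulo constants, uniformly near $[-1,1]$. For every $\rho$ near $\rho_C$ and $n=n(\rho)$, the oscillation of $\Theta$ is at most $C|\kappa|^n$.*

*Proof.* Put $\hat K_f=K_f/\kappa$. By Lemma 1, the powers $\hat K_g^m$ converge geometrically to a projection $\ell(\cdot)\Phi_*$. In particular they are bounded. Expanding the product gives

$$\|\hat K_{f_m}\cdots\hat K_{f_1}-\hat K_g^m\|\le Ce\qquad\text{if }\;e=\sum_j\|f_j-g\|\text{ is bounded and all }f_j\text{ are near }g. \tag{10}$$

The branches contract, so a fixed number of initial factors in (6) carries $\tau$ into $\mathcal B$. The bound on the oscillation now follows from (F1) and (10).

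By (10), the following limits exist, the first with $f=f_{\rho_C}$:

$$A(\tau)=\lim_{k\to\infty}\ell\big(\hat K_{R^{k-1}f}\cdots\hat K_f\tau\big),\qquad
\Phi_j=\lim_{k\to\infty}\hat K_{g_{j+1}}\cdots\hat K_{g_k}\Phi_* .$$

They satisfy $K_{g_j}\Phi_j=\kappa\Phi_{j-1}$ and $\Phi_j\to\Phi_*$, modulo constants.

Split $\kappa^{-n}$ times the product (6) into the first $k$ factors, the last $k$ factors, and the rest. As $n\to\infty$, the two outer parts converge to the finite products in these definitions. The middle part differs from $\ell(\cdot)\Phi_*$ by $O(q^k+\delta_F^{-k})+o(1)$. Letting $k\to\infty$ proves the convergence.

It remains to show $A\not\equiv0$. Let $A_k$ be the same functional, started at the level $R^kf$. It is continuous under uniform convergence on any complex neighbourhood of $[-1,1]$. For large $k$ it is close to $\ell$ on $\mathcal B$, and hence nonzero.

At every level the two branches have disjoint images, since otherwise the next level would not be renormalizable. Given $\phi$, Runge's theorem provides polynomials approximating $\phi(-z/b)$ near the first image and $0$ near the second. Their images under $K_{R^kf}$ approximate $\phi$. Thus $A_{k+1}\ne0$ implies $A_k=A_{k+1}\circ\hat K_{R^kf}\ne0$, and by descent $A=A_0\ne0$. ∎

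The substitution $\eta=-\cos\pi\theta$ lifts $g_0$ and $h_n=R^nf_{\rho_n}$ to analytic circle coverings of degree two. All periodic orbits of the lift of $g_0$ are repelling, so one of its iterates is expanding by Mañé's theorem [11]. The lifts of $h_n$ converge to it smoothly, and so are uniformly expanding for large $n$.

We use the standard theory of such maps [12–14]. Their transfer operators have a spectral gap on functions of bounded variation that is uniform in $n$. This gives the following facts.

- **(E1)** Distortion is uniformly bounded. After $m$ steps, a density of variation norm $V$ is within $CVq_1^m$ of the invariant density in $L^1$, where $q_1<1$. The invariant densities converge as $n\to\infty$.
- **(E2)** Take centred observables that converge in $C^1$ as $n\to\infty$. Their stationary sums of length $M$ have variance at most $CM$, and their asymptotic variances converge to that of the limit. The central limit theorem holds along any sequence $M_n\to\infty$.
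- **(E3)** A smooth observable has zero asymptotic variance only if it is a constant plus a continuous coboundary.

Let $\sigma^2$ be the asymptotic variance of $\Phi_0$ under $g_0$. Lemma 2 and (E2) give

$$\lim_{M\to\infty}\frac{\operatorname{Var}\Delta_M}{M}=\kappa^{2n}\big(A^2\sigma^2+o(1)\big).$$

For fixed $k$, the natural measure on the section gives mass $2^{-k}$ to each interval of level $k$. By (7) it therefore converges to the unique invariant measure on the attractor at $\rho_C$. In particular $\bar\Theta\sim2^n\bar\tau$, which proves (2). Once $\sigma>0$ is known, (3) follows from (F2).

The Lyapunov exponent of $h_n$ converges to the positive exponent of $g_0$. Dividing by $\bar\Theta$ gives $\lambda_m\asymp2^{-n}$.

### Positivity of the universal variance

We have no explicit description of $\Phi_0$. Instead we show that $\sigma=0$ would propagate, by analytic continuation, to all the functions $\Phi_k$, and would then contradict Lemma 1. The use of maps between half-planes goes back to Epstein [15].

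**Step 1: extension to a slit plane.** Let $\Omega=\mathbb C\setminus\{x\in\mathbb R:|x|\ge3/2\}$. For $f=1-\rho x^2$, the function $U_f=(1-z)/\rho$ exchanges the upper and lower half-planes. This property passes to renormalizations by (5), and to their limits $g_k$ by normality.

For large $k$, Appendix A shows that $U_{g_k}$ is also analytic, decreasing and smaller than $9/4$ on $(-3/2,3/2)$. It is therefore holomorphic on $\Omega$, and $F_0,F_1$ map $\Omega$ into itself.

Long compositions of these branches shrink $[-1,1]$ to points. By normality they map any given compact subset of $\Omega$ into $\mathcal N$. The relation $\Phi_k=\hat K_{g_{k+1}}\cdots\hat K_{g_{k+m}}\Phi_{k+m}$ then extends $\Phi_k$ holomorphically to $\Omega$.

**Step 2: the coboundary.** Suppose $\sigma=0$. By (E3),

$$\Phi_0\circ g_0=u\circ g_0-u+\text{const} \tag{11}$$

with $u$ continuous on $[-1,1]$. This equation forces $u$ to be even. Let $\zeta$ be the negative inverse branch of $g_0$. Iterating (11) gives

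$$u(\eta)-u(-1)=\sum_{j\ge0}\big[\Phi_0(\zeta^j\eta)-\Phi_0(-1)\big].$$

So $u$ is analytic near $[-1,1)$, and by evenness also near $1$.

Fix a large $k$. Take $f=g_k$ and $N=2^k$, with scale $\Lambda$ and central band $I_N$. The point $z_0^*=-\Lambda$ is a repelling fixed point of $f^N$. Let $z_j^*$ be its periodic backward orbit under $f$. Define

$$z_0=z,\qquad z_{j+1}=\pm\sqrt{U_f(z_j)},$$

with the sign of $z_{j+1}^*$. By (6), for $z\in I_N$,

$$v(z):=\sum_{j\ge0}\big[\Phi_k(z_j)-\Phi_k(z_j^*)\big]=\kappa^k\big[u(z/\Lambda)-u(-1)\big]. \tag{12}$$

Thus $v$ is real, even and analytic near $I_N$.

**Step 3: continuation along $[-1,1]$.** Each $z_j$ continues from a small disc about $z_0^*$ to the upper half-plane, where it takes non-real values. The $z_j$ take values in $\Omega$, so they form a normal family. By Vitali's theorem, the convergence $z_{mN}\to z_0^*$ spreads from the disc to the half-plane. It is geometric, because $z_0^*$ attracts under the inverse branch. So the series (12) converges on the half-plane.

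Let $P=\{f^j(0):j\ge1\}$, which is a finite set. For $x\in[-1,1]\setminus P$, take a small disc about $x$ that avoids $P$. On this disc no $z_j$ can equal $1$, since that would imply $z=f^j(1)\in P$. The only zero of $U_f$ in $\Omega$ is $1$. By induction, all $z_j$ extend from the upper half of the disc to the whole disc, with values in $\Omega$. Vitali's theorem applies again, and $v$ continues across $x$.

Since $v$ is real and even on $I_N$, we have $v(-\bar z)=\overline{v(z)}$ on the upper half-plane. Hence $v$ also continues across every $x$ with $-x\notin P$.

Only the points of $P\cap(-P)$ remain. A preperiodic orbit contains exactly one pair of distinct points with the same image. Here that pair is $\pm\Lambda$, and $0\notin P$. So $P\cap(-P)=\{\pm\Lambda\}\subset I_N$, where $v$ is already analytic. We conclude that $v$ is analytic near all of $[-1,1]$.

**Step 4: the contradiction.** On $I_N$, equation (11) reads

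$$\sum_{j=1}^{N}\Phi_k(f^jz)=v(f^Nz)-v(z)+\text{const}.$$

By analyticity this holds on all of $[-1,1]$. Let $p_k\in(0,1)$ be the fixed point of $g_k$. Evaluate the identity at $p_k$, and on the orbit $\{F_0(p_{k-1}),F_1(p_{k-1})\}$ of period two. This gives

$$2\Phi_k(p_k)=\Phi_k(F_0(p_{k-1}))+\Phi_k(F_1(p_{k-1})).$$

Letting $k\to\infty$ yields $E(\Phi_*)=0$, contrary to Lemma 1. Hence $\sigma>0$, and Theorem 2 is proved. ∎

### Derivation of the cross-correlation

Describe a state by the label $\eta$ of its lap and the time $t_0\in[0,\Theta(\eta))$ already spent in that lap. By (7), the positions in the bands and the times at which they are reached depend on $\eta$ by at most $C(0.7)^n$.

Let $Z$ be the $\bar\Theta$-periodic function that follows $X$ along one fixed lap. If $M$ laps have been completed at time $t$, then

$$X(t)=Z\big(t_0+t-\Delta_M(\eta)\big)+o(1),\qquad \Delta_M(\eta)=\sum_{i<M}\big[\Theta(h^i\eta)-\bar\Theta\big]. \tag{13}$$

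The error tends to zero as $n\to\infty$, uniformly in $t$ and in the initial state. Up to errors of the same kind, the functions $Z$ have a modulus of continuity independent of $n$. For two states in the same interval and with the same $s$, the values of $t_0$ differ by $o(1)$.

*Proof of Theorem 4.* Formula (13) also holds for $n=n(\rho)$, with $\bar\Theta$ taken to be any value of $\Theta$. By Lemma 2,

$$|\Delta_M|\le C\,(1+2^{-n}t)\,|\kappa|^n .$$

This tends to zero if $t=o((2/|\kappa|)^n)$. Finally, $(2/|\kappa|)^n\asymp|\rho-\rho_C|^{-\gamma_0}$. ∎

*Proof of Theorem 3.* Put $M_0=\lfloor t_n/\bar\Theta\rfloor$. By (2), $\kappa^{2n}M_0\to\xi/(A^2\sigma^2)$.

For the first trajectory, up to $o(1)$ in total variation, $\eta$ has the invariant law of $h_n$, and $t_0$ is independent of $\eta$ and uniform on $[0,\bar\Theta]$. By Lemma 2 and (E2), $\Delta_{M_0}$ converges in law to a centred normal variable of variance $\xi$. For $\xi=0$ the variance bound in (E2) suffices.

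Now condition on the first initial state. The derivatives of all branches are uniformly bounded, and their first derivatives are bounded away from zero. So the density of the second label, in the coordinate $\theta$, has variation norm at most $C^n/\delta_n$.

By (E1), this density is within $o(1)$ of equilibrium after $m=C(n+\ln(1/\delta_n))$ laps. These laps contribute at most

$$Cm|\kappa|^n\le C(4|\kappa|)^n\to0$$

to the timing error. Hence $\Delta_{M_0}$ for the second trajectory has the same normal limit, uniformly in the conditioning. It is thus asymptotically independent of the first initial state.

Both timing errors are tight, while $\bar\Theta\to\infty$. With probability tending to one, each trajectory has therefore completed $M_0+O(1)$ laps. Replacing $M$ by $M_0$ in (13) changes $\Delta_M$ by $O(|\kappa|^n)$.

Let $\Gamma_n$ be the autocovariance of $Z$ over one period. Insert (13) into the numerator of $C_{12}$ and average over $t_0$. The result is

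$$\langle\Gamma_n(G_1-G_2)\rangle+o(1),$$

where $G_1,G_2$ are independent centred normal variables of variance $\xi$.

At a fixed lag, (13) shows that $\Gamma_n$ equals the autocovariance of the flow up to $o(1)$. The natural measures converge, so $\Gamma_n$ converges to the autocovariance at $\rho_C$. Since $\langle e^{i\omega(G_1-G_2)}\rangle=e^{-\omega^2\xi}$, we obtain (4). ∎

### Derivation of the cross-distance scaling

*Proof of Theorem 1.* The estimate for $\lambda_m$ was obtained above, and the upper bound on $d_{12}$ holds because $X$ is bounded.

Fix $n$ and condition on the first initial state. The second label $\theta$ lies in an interval $L$ with $|L|\ge c_n\delta$, and has density at most $C_n/|L|$. For $t\ge CT_\lambda$ and small $\delta$, the number $M$ of completed laps is at least a large multiple of $\ln(1/\delta)$. The monotonicity intervals of $h^M$ are then shorter than $L$. Those that meet $L$ lie in the threefold enlargement $L^+$.

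On each such interval the duration $M\bar\Theta+\Delta_M$ varies by a bounded amount. Let $Y$ be a measurable set of labels. By bounded distortion, the probability that exactly $M$ laps are completed and the current label lies in $Y$ is at most

$$\frac{C_n|Y|}{|L|}\,\Big|\big\{\theta\in L^+:\ |M\bar\Theta+\Delta_M(\theta)-t|\le C_n\big\}\Big| .$$

Each $\theta$ satisfies the last condition for a bounded number of values of $M$. Summing over $M$, the current label lies in $Y$ with probability at most $C_n|Y|$, uniformly in $t$ and $\delta$.

Since $X$ is injective, each point of the attractor has only finitely many lap coordinates. By compactness, the labels corresponding to a ball of radius $\varepsilon$ have measure tending to zero with $\varepsilon$, uniformly in the centre. Choose $\varepsilon=\varepsilon_n$ so that the probability above is at most $1/2$, and centre the ball at $X_1(t)$. This gives $d_{12}(t)\ge\varepsilon_n/2$. ∎

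## Appendix A: Bounds for the fixed point

Lanford [8] proved that

$$g(x)=1-x^2\Big(\frac{u}{10}+\sum_{i\ge1}\nu_i\Big(\frac{x^2-1}{2.5}\Big)^i\Big),$$

where $(u,\nu_1,\nu_2,\dots)$ lies within $4\cdot10^{-5}$, in the $\ell^1$ norm, of an explicit vector with ten nonzero entries. The estimate and the vector are reproduced in Section 2 of [9]. Writing $g(x)=H(y)$ with $y=1-x^2$ and expanding gives

$$H(y)=-0.399535+1.251454y+0.164908y^2-0.013825y^3-0.002833y^4-0.000178y^5+e(y).$$

On $[0,1]$, the functions $e,e',e'',e'''$ are bounded by $10^{-4}$, $2\cdot10^{-4}$, $5\cdot10^{-4}$ and $2\cdot10^{-3}$ respectively. Also $0.3995<b<0.3996$ and $0.54<p<0.56$.

The same enclosure gives $H'>0$ on $[-1.25,1.4]$, with $H(-1.25)<-1.6$ and $H(1.4)>1.6$. These inequalities persist for maps near $g$, as required in Step 1 above.

**Derivatives of $U$.** We have $U=1-H^{-1}$, so

$$U'=-\frac1{H'},\qquad U''=\frac{H''}{H'^3},\qquad -U'''=\frac{3H''^2}{H'^5}-\frac{H'''}{H'^4}.$$

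On $[0,1]$ we have $H'\ge1.251$, $0<H''\le0.331$ and $0.080\le-H'''\le0.164$. Hence $0<-U'''<0.175$ on $J$. Since $H(0.6)>b$, we have $F\ge\sqrt{0.4}$ on $[-1,1]$. There $F'=b/(2FH')<0.26$.

**Values at $x=0$.** The zero of $H$ is $y_0\approx0.3072$, with $H'(y_0)\approx1.3485$ and $H''(y_0)\approx0.3010$. With errors below $2\cdot10^{-4}$,

$$x_0=0.8324,\qquad F'(0)=0.1780,\qquad F''(0)=-0.0263,\qquad c=0.3950 .$$

These values give the bounds on $m_{11}$ in (8), and $\|Q\|\le0.0175$. Moreover $\phi_0''(0)>1.876$, so $0<\chi<0.094$.

The kernel of $M_{12}$ is linear, approximately $0.1884(x_0-z)-0.0125$. Its positive part has mass below $0.0555$, and its negative part has mass below $0.0005$.

**Bounds on $J$.** For $x\in J$, the point $y=1-F(x)^2$ ranges over $[0,y_1]$, where $0.423<y_1<0.425$. On this range

$$F\ge0.758,\qquad H'\le1.384,\qquad H''\ge0.287,\qquad -H'''\le0.116 .$$

For $V=F^2=U(-bx)$ we obtain

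$$0.0086\le \tfrac12V''\le0.0136,\qquad 0.0022\le\tfrac12V'''\le0.005 .$$

We now use $FF''=\tfrac12V''-F'^2$ and $FF'''=\tfrac12V'''-3F'F''$. Since $F'\ge0.144$, the first identity gives $F''<0$. Evaluating $F'$ at the endpoints of $J$ then gives $0.159\le F'\le0.191$. In turn,

$$0.0116\le-F''\le0.037,\qquad 0.0055\le-3F'F''\le0.0213,\qquad 0.0077\le F'''\le0.0347 .$$

Therefore $0.0077\le M_{21}\le0.0347+0.0265\cdot0.094<0.0372$.

The kernel in $M'$ is linear in $z$. It runs from $\tfrac12V'''$ at $z=0$ to $3F'F''$ at $z=F\le1$. Its $L^1$ norm is thus at most $(0.005+0.0213)/2<0.0132$. It follows that

$$\|M'\|\le0.191^3+0.0132+0.094\cdot0.0175<0.022,\qquad \|M_{22}\|\le b^3+0.022<0.086 .$$

This completes the proof of (8).
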